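# Chaotic Sedimentation of an Oblate in a Vertical Container at Arbitrarily Small Reynolds Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one homogeneous oblate spheroid falling through a Navier–Stokes fluid in a straight vertical container. Fonseca and Herrmann found steady, periodic and chaotic falls numerically, with chaos at moderate Reynolds number and dimensionless moment of inertia $I^\star\gtrsim1$. We prove that chaos requires neither condition. For every aspect ratio, every density ratio and an open dense set of convex cross-sections, a small oblate has chaotic falls at all sufficiently small Reynolds numbers, including zero. These falls realize arbitrary binary sequences, have positive topological entropy and are exponentially sensitive to initial conditions. They coexist with a steady fall and, at zero Reynolds number, with periodic oscillations. The proof shows that the walls make the oblate move like a billiard ball in the cross-section.

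## I. Introduction

A sinking coin rarely lands below the point where it was released. Explanations of such paths, from Maxwell's [1] onwards, have mostly appealed to the inertia of the body and the fluid. The question matters wherever flat particles settle, as in clouds, sediments and microfluidic channels.

In 1993 Aref and Jones [2] found chaotic numerical solutions for a solid in an ideal fluid. In 1997 Field et al. [3] measured a phase diagram of falling disks, with steady, periodic, chaotic and tumbling regions. In 2003 Fonseca and Herrmann [4] simulated an oblate in a rectangular container and recovered the first three regions. They found chaos for $I^\star\gtrsim1$ and estimated a positive Lyapunov exponent. When $I^\star$ and the Reynolds number were both small, they found steady fall. Later simulations in unconfined fluid placed chaos well above the first path instability [5,6].

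At small Reynolds number, the motions reported near walls are regular. Russel et al. [7] described glancing and reversing at a plane wall, and Mitchell and Spagnolie [8] derived and solved asymptotic equations for them. Swaminathan et al. [9] computed periodic Stokes orbits in a circular tube. Yang et al. [10] found steady and periodic modes of an oblate in narrow tubes. In 2026 Bhowmik et al. [11] obtained closed orbits in the midplane of a square channel, which weak inertia opens into spirals. Chaotic Stokes sedimentation is known numerically for three spheres [12]. We know of no published proof that a single homogeneous spheroid can fall chaotically in a Navier–Stokes fluid, nor of a report of such motion in a straight container at vanishing Reynolds number.

Here we give such a proof. It uses several earlier ideas. The tilt of a settling disk acts as a momentum, as Chajwa, Menon and Ramaswamy showed for pairs of disks [13]. Steep potentials approximate billiards [14]. A neutral direction can be controlled by choosing between branches of a horseshoe, as in the blenders of Bonatti and Díaz [15]; see [16] for reversible systems. The new ingredient is that the effective wall force is not a gradient. It does work on the oblate, with a sign that depends on the sense in which the path turns. This work can offset any sufficiently weak inertial damping.

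Section II gives the model. Section III states the theorem. Sections III A–C reduce the problem to four ordinary differential equations, and Sections III D–E relate these to a billiard. Sections III F–G complete the proof, and Section III H discusses the phase diagram. Section IV lists what remains open.

## II. Model

The container is $\Omega=D\times\mathbb R$, where $D$ is bounded, open and convex. The vector $e=e_3$ points downwards. We call $D$ an *oval* if its boundary is smooth with positive curvature. The oblate $\mathcal B$ has semi-axes $\varepsilon,\varepsilon,r\varepsilon$ with $0<r<1$, centre $X=(x,X_3)$ and unit axis $n=(n_\perp,n_3)$.

Lengths are measured in a fixed unit $\ell$ and velocities in $W/(\mu\ell)$. Here $W$ is the weight minus the buoyancy and $\mu$ is the viscosity. The remaining parameters are
$$\sigma=\rho_{\rm oblate}/\rho_{\rm fluid},\qquad \delta=\rho_{\rm fluid}W/\mu^2 .$$
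The fluid obeys
$$\delta(\partial_tu+u\cdot\nabla u)=\Delta u-\nabla p,\qquad \nabla\cdot u=0, \tag{1}$$
with no slip on the wall and on the body. The body obeys Newton's laws.

Extend $u$ into $\mathcal B$ by the rigid velocity $U+\omega\times(y-X)$. Put $\varrho=1$ in the fluid and $\varrho=\sigma$ in the body. Let $\mathcal V$ be the closure of the smooth, compactly supported solenoidal fields in $\Omega$ in the norm $\|\nabla u\|_{L^2}$. These fields carry no net flux, as in a closed vessel. The coupled equations are
$$\delta\int_\Omega\varrho\,(\partial_tu+u\cdot\nabla u)\cdot\phi+\int_\Omega\nabla u:\nabla\phi=e\cdot\phi(X),\qquad \dot X=U,\qquad \dot n=\omega\times n, \tag{2}$$
for all $\phi\in\mathcal V$ that are rigid on $\mathcal B(t)$.

A *fall* is a solution with $u\in L^\infty_{\rm loc}(\mathcal V)$ and $\partial_tu\in L^2_{\rm loc}(L^2)$. We identify states that differ by a vertical translation. The Reynolds number is proportional to $\delta$ (Section III H), and $\delta=0$ is Stokes flow.

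## III. Results

Our chaotic falls are built from one manoeuvre, which we call a *turn*. The oblate swings from wall to wall near a fixed vertical plane. The plane of the swings then makes half a revolution, in either sense, and the oblate again swings near the original plane. The *length* of the turn is the number of rebounds from the wall. The rebounds are hydrodynamic and involve no contact.

**Theorem.** *Fix $0<r<1$. There is a set $\mathcal O_r$ of convex cross-sections, open and dense for the Hausdorff distance, such that every oval is a $C^2$ limit of ovals in $\mathcal O_r$ and the following holds.*

*For $D\in\mathcal O_r$ there are an odd integer $N$ and constants $C_0,\varepsilon_0>0$. For every $\varepsilon<\varepsilon_0$ and $\sigma>1$ there is $\delta_0>0$ such that, for all $0\le\delta\le\delta_0$:*

**(a)** *There is a compact invariant set $\Lambda$ of falls, defined for all time and staying away from the wall. For every sequence $(N_k)\in\{N,N+2\}^{\mathbb Z}$, some fall in $\Lambda$ consists of successive turns of lengths $N_k$. Each turn lasts at most $C_0\sqrt\varepsilon$.*

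**(b)** *The topological entropy on $\Lambda$ is at least $\log2/(C_0\sqrt\varepsilon)$. Every fall in $\Lambda$ has arbitrarily close falls whose distance from it is multiplied by at least $3$ in each turn, until it reaches a fixed value.*

**(c)** *There is a steady fall. For $\delta=0$ there is also a one-parameter family of periodic side-to-side oscillations.*

The distance in (b) is measured between positions and tilts at the ends of turns, in the coordinates of Section III F.

### A. The flow reflected by the walls

Write the Stokes Green tensor of $\Omega$ as $G=S+H$, where $S$ is the Stokeslet. It satisfies $G(y,y')=G(y',y)^T$.

**Lemma 1.**

(i) *$H$ depends continuously on $D$ in $C^\infty_{\rm loc}$. It also converges to the half-space tensor when the cross-sections lie in a half-plane and contain discs that increase to it.*

(ii) *For an oval, $|\partial_y^i\partial_{y'}^jG|\le C|y-y'|^{-1-i-j}$ up to the wall when $|y-y'|\le1$. Outside this ball, the suprema of each derivative over unit horizontal slabs are square summable, uniformly in $y'$.*

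(iii) *If two containers coincide near a point of a smooth wall, the difference of their Green tensors is smooth there in both variables, up to the wall.*

*Proof.* We use the local estimate for Stokes flow [17]. Suppose $u$ solves the homogeneous Stokes equations in the fluid part of a ball of radius $2R$ and vanishes on the smooth wall inside it, if there is one. Then $|\partial^ku|\le C_kR^{-3/2-k}\|u\|_{L^2}$ in the concentric ball of radius $R$.

By Sobolev's inequality, the Green operator maps $L^2$ of one ball of radius $R$ to $L^2$ of another with norm at most $CR^2$. For separated balls, apply the local estimate in $y$. By duality this bounds $\partial_y^iG(y,\cdot)$ in $L^2$ of the second ball. Applying the estimate again in $y'$ gives the first part of (ii). Poincaré's inequality bounds the Green operator on $L^2(\Omega)$, and the second part follows in the same way.

The difference of two Green tensors has no singularity where the domains coincide, so the same argument gives (iii). Comparison with $\mathbb R^3$ gives interior bounds on all derivatives of $H$, uniformly in $D$.

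For (i), the flow due to a given force is the orthogonal projection onto $\mathcal V$ of the whole-space flow. Put the origin in $D$. Nearby convex domains lie between $(1-t)D$ and $(1+t)D$. By scaling, the projections for these two domains converge strongly to the projection for $D$ as $t\to0$. So do all projections between them. In the half-plane case, the spaces for the discs exhaust the limiting space. Thus $G$ converges as a distribution, and the uniform bounds give smooth convergence. ∎

Define two horizontal vector fields on $D$ by
$$a_j(x)=\partial_{y_j}H_{33}(y,X)\big|_{y=X},\qquad b_j(x)=\partial_{y_3}H_{j3}(y,X)\big|_{y=X},\qquad j=1,2 .$$
The symmetry of $H$ gives $a=\frac12\nabla_x[H_{33}(X,X)]$, so $a$ is a gradient. In a disc both fields are radial.

Let $h$ be the distance to the wall and $\nu$ the inward normal. For a wall point $s$, put $P(s,y)=\partial_{\nu(s)}G(s,y)$. In a half-space, Blake's solution [18] gives
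$$a=b=\frac{3\,\nu}{64\pi h^2},\qquad P_{ij}(s,y)=\frac{3h(y)}{2\pi}\,\frac{(y-s)_i(y-s)_j}{|y-s|^5} \tag{3}$$
for tangential $i$. The normal row of $P$ vanishes.

Magnifying an oval by $1/h$ and using Lemma 1(i), we obtain
$$h^2a-\frac{3\nu}{64\pi}\to0,\qquad h^2b-\frac{3\nu}{64\pi}\to0\qquad\text{uniformly as }h\to0 . \tag{4}$$
These limits remain valid after applying $h\partial_h$.

### B. Motion of a small oblate

We use two classical results for unbounded Stokes flow [19]. Under a force $e$, the oblate with $\varepsilon=1$ does not rotate and moves with velocity $m_\perp e-\beta n_3n$. Here $\beta=m_\perp-m_\parallel$ is the difference of its mobilities,
$$\beta=\frac1{16\pi}\int_0^\infty\Big(\frac1{1+t}-\frac{r^2}{r^2+t}\Big)\frac{dt}{(1+t)\sqrt{r^2+t}}>0 .$$
In a linear flow with gradient $L$, its axis obeys Jeffery's equation
$$\dot n=\mathcal J(L,n):=\alpha Ln-(1-\alpha)L^Tn+(1-2\alpha)(n\cdot Ln)\,n,\qquad \alpha=\frac{r^2}{1+r^2}\in\Big(0,\frac12\Big).$$

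**Lemma 2.** *Let $\delta=0$ and let $L$ be the gradient of $y\mapsto H(y,X)e$ at $y=X$. Then*
$$U=\varepsilon^{-1}(m_\perp e-\beta n_3n)+O(1),\qquad \dot n=\mathcal J(L,n)+O(\varepsilon).$$
*The error bounds include first derivatives in $(x,n)$ and are uniform for $x$ in compact subsets of $D$.*

*Proof.* Write $\mathcal B=X+\varepsilon\mathcal R\mathcal B_0$, where $\mathcal R$ is a rotation. Seek $u$ as a single layer with kernel $G$ and force element $\mathcal R\varphi(\xi)\,dS(\xi)$, $\xi\in\partial\mathcal B_0$. It solves (2) provided that
$$\int S(\xi-\xi')\varphi(\xi')\,dS+\varepsilon\int \mathcal R^TH(X+\varepsilon\mathcal R\xi,X+\varepsilon\mathcal R\xi')\mathcal R\varphi(\xi')\,dS=\mathcal R^T\varepsilon U+(\mathcal R^T\varepsilon^2\omega)\times\xi,$$
$$\int\varphi\,dS=\mathcal R^Te,\qquad \int\xi\times\varphi\,dS=0 .$$

The single-layer operator of $S$ is coercive on $H^{-1/2}(\partial\mathcal B_0)$ modulo the normal field. The second operator acts on the same quotient, because $H$ is solenoidal in both variables. Hence this linear system for $(\varphi,\varepsilon U,\varepsilon^2\omega)$ is invertible at $\varepsilon=0$. Its solution is smooth in $(\varepsilon,x,\mathcal R)$, including at $\varepsilon=0$.

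By Taylor's formula and the force condition, the second term equals
$$\varepsilon\,c+\varepsilon^2\mathcal R^TL\mathcal R\,\xi+O(\varepsilon^3),$$
where $c$ is smooth in the parameters and independent of $\xi$. Up to $O(\varepsilon^3)$, this is the problem of the oblate in an unbounded affine flow. The force and the uniform part of the flow produce no rotation. The two classical results now give the claim. ∎

At $n=e$, the horizontal part of $\mathcal J(L,n)$ is $-f(x)$, where
$$f=(1-\alpha)\,a-\alpha\,b .$$
For a constant $\kappa>0$ to be chosen later, put
$$n_\perp=-\Big(\frac{\varepsilon}{\beta\kappa}\Big)^{1/2}v,\qquad t=\Big(\frac{\varepsilon\kappa}{\beta}\Big)^{1/2}\tau . \tag{5}$$
By Lemma 2, as $\varepsilon\to0$ the exact Stokes vector field for $(x,v)$ converges in $C^1$ on compact sets to
$$x'=v,\qquad v'=\kappa f(x), \tag{6}$$
where primes denote $d/d\tau$.

By (4), near the wall of an oval
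$$f\sim\frac{c_0\,\nu}{h^2},\qquad c_0=\frac{3(1-2\alpha)}{64\pi}>0 . \tag{7}$$
The wall is therefore repulsive. This agrees with the plane-wall result of [8].

### C. Change in the Reynolds number

Fix $\varepsilon$ and $\sigma$. Let $\mathcal K\subset D$ be compact and convex, at distance more than $\varepsilon$ from the wall. Put $q=(x,n_\perp)$ and $\mathcal Q=\mathcal K\times\{|n_\perp|\le\frac12\}$. Let $\dot q=Y_0(q)$ be the exact Stokes dynamics.

**Lemma 3.** *For small $\delta$ there is a vector field $Y_\delta$ with*
$$\sup|Y_\delta-Y_0|+\operatorname{Lip}(Y_\delta-Y_0)\le C\sqrt\delta$$
*whose trajectories, while in $\mathcal Q$, are the body motions of falls. The velocity field of such a fall is a continuous function of $q$ with values in $L^2$.*

*Proof.* We use the Lyapunov–Perron method [20].

*Fixing the domain.* Move a reference body to the position $q$ along a segment in $\mathcal Q$. Cut off the corresponding rigid velocity field, keeping it solenoidal. Its flow gives a volume-preserving diffeomorphism $\Theta_q$ of $\Omega$, smooth in $q$. It is rigid near the body and equal to the identity outside a compact set. Write
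$$u(\Theta_q(y)+X_3e)=\nabla\Theta_q(y)\,w(y).$$
Then $w$ lies in the fixed space $\mathcal W\subset\mathcal V$ of fields that are rigid on the reference body. Let $\|\cdot\|$ be its norm and $|\cdot|\le C\|\cdot\|$ the $L^2$ norm. Equation (2) becomes
$$\delta\big[\mathsf M(q)\dot w+\mathsf N(q;w,w)\big]+\mathsf A(q)w=\mathsf F(q),\qquad \dot q=\mathsf L(q)w .$$

Here $\mathsf M$ and $\mathsf A$ are symmetric, bounded and coercive for $|\cdot|$ and $\|\cdot\|$ respectively. The map $\mathsf L$ is bounded for $|\cdot|$. The bilinear map $\mathsf N:\mathcal W\times\mathcal W\to\mathcal W'$ is bounded. It contains convection and the terms due to the moving coordinates, since $\dot q$ and $\dot X_3$ are linear in $w$. All coefficients are smooth in $q$. Extend them to $\mathbb R^4$ by composing with a smooth map that is the identity on $\mathcal Q$ and takes values in a slightly larger set.

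Put $w=\mathsf A^{-1}\mathsf F+z$. Then
$$\dot q=Y_0(q)+\mathsf L(q)z,\qquad \delta\,\mathsf M(q)\dot z+\mathsf A(q)z=\delta\,\mathsf R(q,z). \tag{8}$$
The $\mathcal W'$-valued map $\mathsf R$ and its first derivatives are bounded for $\|z\|\le1$.

*A linear estimate.* Fix $\lambda>0$ and a bound for $\dot q$. Suppose that $\delta\mathsf M\dot y+\mathsf Ay=\phi$, with $y$ bounded. Testing with $e^{2\lambda t}y$ gives, for small $\delta$,
$$\delta|y(T)|^2+\int_{-\infty}^Te^{2\lambda(t-T)}\|y\|^2dt\le C\int_{-\infty}^Te^{2\lambda(t-T)}\|\phi\|_{\mathcal W'}^2\,dt . \tag{9}$$
The derivative $\dot y$ solves an equation of the same type, with operator $\mathsf A+\delta\dot{\mathsf M}$ and source $\dot\phi-\dot{\mathsf A}y$. Define
$$[y]=\sup_{T\le0}\|y\|_{H^1(T-1,T;\mathcal W)},$$
and define $[\phi]$ likewise with $\mathcal W'$. Galerkin approximation and (9) give a unique solution on $(-\infty,0]$ with $[y]\le C[\phi]$.

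*The fixed point.* The set $Z=\{z:[z]\le\frac12\}$ is complete for the metric
$$d(z_1,z_2)^2=\int_{-\infty}^0e^{2\lambda t}\|z_1-z_2\|^2dt .$$
Given $q_0$ and $z\in Z$, solve the first equation of (8) backwards from $q(0)=q_0$. Then solve $\delta\mathsf M\dot{\tilde z}+\mathsf A\tilde z=\delta\mathsf R(q,z)$. We get $[\tilde z]\le C\delta$, so $\tilde z\in Z$.

Consider two sets of data, and let $\Delta$ denote differences. Choose $\lambda$ larger than the Lipschitz constant in $q$ of the first equation. Gronwall's and Young's inequalities give
$$\sum_{k\ge0}\ \sup_{[-k-1,-k]}e^{2\lambda t}|\Delta q|^2\le C\big(|\Delta q_0|+d(z_1,z_2)\big)^2 .$$
The equation for $\Delta\tilde z$ has source $\delta\Delta\mathsf R-(\Delta\mathsf A)\tilde z_2-\delta(\Delta\mathsf M)\dot{\tilde z}_2$. By (9),
$$\delta|\Delta\tilde z(0)|^2+d(\tilde z_1,\tilde z_2)^2\le C\delta^2\big(|\Delta q_0|+d(z_1,z_2)\big)^2 .$$
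Thus $z\mapsto\tilde z$ has a unique fixed point. Its value $z_*(q_0)$ at $t=0$ is $O(\delta)$ and is $C\sqrt\delta$-Lipschitz in $q_0$ with values in $L^2$.

A fixed point restricted to $(-\infty,T]$ and translated in time is again a fixed point. Therefore $z(t)=z_*(q(t))$, and $Y_\delta=Y_0+\mathsf Lz_*$ has the stated properties. ∎

### D. Change in the cross-section

Let $T$ be the billiard map of an oval. We require three geometric properties.

**(A1)** A chord $AB$ is normal to the wall at both ends, and the radii of curvature satisfy $R_A+R_B<|AB|$. This two-periodic orbit is hyperbolic, since the trace of $DT^2$ is $4(|AB|/R_A-1)(|AB|/R_B-1)-2>2$.

**(A2)** There is a transverse homoclinic trajectory $\Gamma^+$ of this orbit, with vertices $x_k$, $k\in\mathbb Z$. As $k$ increases, the even vertices move strictly monotonically from $A$ to $B$ along one arc. The odd vertices move likewise from $B$ to $A$ along the other arc.

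**(A3)** The wall is an arc of a circle near $A$, near $B$ and near each $x_k$.

Finitely many arcs suffice in (A3), because the vertices accumulate only at $A$ and $B$. Let $\Gamma^-$ be the reversed trajectory, with vertices $x_{1-k}$.

Let $\mathcal U\subset\overline D$ be a closed neighbourhood of all these chords that meets the wall only inside the arcs. By Lemma 1(iii), near each arc $b$ is the radial field of a disc plus a field smooth up to the wall. Hence on $\mathcal U$
$$b=\nabla\Psi+\tilde b .$$
Here $\tilde b$ is smooth on $\mathcal U$. The function $\Psi$ depends only on $h$ near each arc and vanishes for $h\ge h_0$, with $h_0$ small.

For $g\in C^1(\mathcal U)$ define
$$\oint g=\lim_{m\to\infty}\int_{x_{-2m}}^{x_{2m+1}}g\cdot dx,$$
where the integral is taken along $\Gamma^+$. Both tails approach $AB$ exponentially, and a round trip along $AB$ contributes zero. So $\oint$ is a bounded functional on $C^1(\mathcal U)$. It vanishes on gradients, since both endpoints tend to $A$. Along $\Gamma^-$ it has the opposite sign. The *circulation*
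$$J(D)=\oint\tilde b$$
does not depend on the choice of $\Psi$. We call an oval *admissible* if it satisfies (A1)–(A3) and $J(D)\ne0$. This notion does not involve $r$.

**Lemma 4.** *Every oval is a $C^2$ limit of admissible ovals.*

*Proof.* *Step 1: the chord.* Choose a longest chord $AB$. Push the wall slightly inwards everywhere except at $A$ and $B$, quadratically near these points. Then $AB$ is the unique longest chord and a nondegenerate maximum of length. This is (A1).

Replace the wall near $A$ and $B$ by its osculating circles, joined smoothly. On short arcs this change is $C^2$-small, and it preserves the properties just obtained.

*Step 2: the homoclinic trajectory.* We use the following theorem of Aubry–Mather theory [21, Secs. 5 and 7]. Between two neighbouring minimal periodic configurations there is a minimal configuration asymptotic to the lower one in the past and to the upper one in the future. It is totally ordered with its translates.

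For the billiard, the minimal periodic configurations of rotation number $1/2$ are the parametrizations of the longest chord. The sequences $A,B,A,\dots$ and $B,A,B,\dots$ are neighbours. The theorem therefore gives a trajectory with the monotonicity in (A2). In particular, its vertices are distinct.

Shrink the circular arcs at $A$ and $B$ so that they exclude $x_0$ and $x_1$. Near each of the finitely many vertices outside their interiors, replace the wall by its osculating circle. The trajectory is unchanged.

If it is not transverse, we change one curvature, as in [22]. By the twist property, the common tangent of the stable and unstable curves is nonvertical at $x_0$ or at $x_1$. Change the radius of the circle at that vertex slightly. The incoming unstable pencil of rays and the outgoing stable pencil are unchanged, because the vertex is visited only once. The mirror law relating them changes, so the intersection becomes transverse.

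*Step 3: variation of the circulation.* Move the wall inwards by $t\zeta$, where $\zeta$ is smooth and supported on an arc away from all the vertices. For small $t$ this preserves (A1)–(A3). Away from the support of $\zeta$, Hadamard's formula (see [23]) reads
$$G_t(y,y')=G(y,y')-t\int_{\partial\Omega}\zeta(s)\,P(s,y)^TP(s,y')\,dS+O(t^2).$$

To justify it in the cylinder, pull back by a Piola transform that is the identity away from the deformed arc. The Dirichlet form is then smooth in $t$. By the proof of Lemma 1, so are $G_t-G$ and its derivatives, up to the undeformed wall. The $t$-derivative is the Stokes flow with tangential boundary values $-\zeta P(\cdot,y')$. The reciprocal theorem gives the formula.

Consequently,
$$J(D_t)=J(D)+t\int_{\partial D}\zeta(s)k(s)\,ds+O(t^2),\qquad k(s)=\oint K(s,\cdot),$$
where
$$K_j(s,x)=-\int_{\mathbb R}\sum_i\partial_{X_3}P_{ij}\big((s,s_3),X\big)\,P_{i3}\big((s,s_3),X\big)\,ds_3 .$$
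It suffices to show that $k\not\equiv0$ near $x_0$.

*Step 4: the singularity of $k$.* Let $x_0$ lie at arclength $d>0$ from $s$. Let $\psi$ be the signed angle of reflection at $x_0$. It is nonzero, because $x_{-1}\neq x_1$. We claim that
$$\lim_{d\to0}d^3k(s)=-\frac{3\sin\psi}{64\pi}. \tag{10}$$

Only the two chords that meet at $x_0$ matter, since the others contribute $O(1)$. Lemma 1(ii) gives $|K(s,x)|\le C|x-s|^{-4}$. On these two chords, $|x-s|\ge c\,(d+|x-x_0|)$.

Magnify by $1/d$. The Green tensors converge to the half-space tensor by Lemma 1(i), and they converge up to the wall by the uniform local estimates. By dominated convergence, the limit in (10) can be computed in a half-space.

There, write $x-s=(h,l)=R(\cos\varphi,\sin\varphi)$. Substituting (3) and integrating by parts in the vertical variable gives
$$K=\frac{9h^2}{8\pi^2}\,(h,l)\int_{\mathbb R}\frac{l^2+z^2}{(R^2+z^2)^5}\,dz=\frac{45}{1024\pi}\,\frac{h^2(h^2+8l^2)}{R^9}\,(h,l).$$
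Thus
$$K\cdot dx=\frac{45}{1024\pi}\,\gamma(\varphi)\frac{dR}{R^4},\qquad \gamma(\varphi)=\frac{11}8+\frac12\cos2\varphi-\frac78\cos4\varphi .$$

This form is invariant under $h\mapsto-h$. We may therefore unfold the two rays into the straight line $R\sin\theta=d\cos\psi$, where $\theta=\varphi-\psi$ runs from $\pi$ to $0$. The integral becomes
$$\frac{45}{1024\pi\,d^3\cos^3\psi}\int_0^\pi\sin^2\theta\cos\theta\;\gamma(\theta+\psi)\,d\theta .$$
The integrals of $\sin^2\theta\cos\theta$ against $1$, $\cos2\theta$ and $\cos4\theta$ vanish. Against $\sin2\theta$ and $\sin4\theta$ they are $8/15$ and $-16/105$. The last integral therefore equals
$$-\frac4{15}\sin2\psi-\frac2{15}\sin4\psi=-\frac{16}{15}\sin\psi\cos^3\psi .$$
This proves (10). Choose $\zeta$ with $\int\zeta k\ne0$. Then $J(D_t)\ne0$ for all small $t\neq0$. ∎

### E. The billiard limit

Fix an admissible oval. Separating the radial part of $f$ near each arc, we have on $\mathcal U$
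$$f=-\nabla\Phi+g,$$
with $g$ smooth up to the wall. The function $\Phi\ge0$ depends only on $h$ near each arc and vanishes for $h\ge h_0$. By (4),
$$h\Phi\to c_0,\qquad h^2\Phi_h\to-c_0,\qquad h^3\Phi_{hh}\to2c_0\qquad(h\to0).$$

Since $a$ is a gradient, $g+\alpha\tilde b$ is the gradient of a function smooth on $\mathcal U$. Hence
$$\oint g=-\alpha J\ne0 . \tag{11}$$
Along solutions of (6), the quantity $E=\frac12|v|^2+\kappa\Phi$ satisfies
$$E'=\kappa\,g\cdot v . \tag{12}$$

**Lemma 5.** *Consider a compact family of billiard trajectories near $\Gamma^\pm$ or $AB$, with a fixed number of reflections and $1\le E\le2$. Suppose that they start and end on transversals in $\{h>h_0\}$. As $\kappa\to0$, the passage map of (6) converges in $C^1$ to that of the billiard. Moreover,*
$$E_{\rm end}-E_{\rm start}=\kappa\Big(\int g\cdot dx+o(1)\Big)$$
*uniformly, where the integral is taken along the billiard trajectory.*

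*Proof.* For $h\ge h_0$, equation (6) is a regular perturbation of free motion. Near an arc, use polar coordinates $(R,\theta)$ about its centre and put $j=R^2\theta'$. Then $j'=\kappa Rg_\theta$ and
$$h'^2=2E-j^2/R^2-2\kappa\Phi(h).$$
The reflections are uniformly nongrazing. For small $h_0$ we therefore have $2E-j^2/R^2\ge4w_0^2>0$ near the chords. Choose $k_0$ so that $2\kappa\Phi\le w_0^2$ for $h\ge k_0\kappa$ and all small $\kappa$.

In the region $k_0\kappa\le h\le h_0$, use $h$ as the independent variable:
$$\frac{d\theta}{dh}=\frac{j}{R^2h'},\qquad \frac{dj}{dh}=\frac{\kappa Rg_\theta}{h'},\qquad \frac{dE}{dh}=\frac{\kappa\,g\cdot v}{h'} .$$
The right sides and their derivatives in $(\theta,j,E)$ are uniformly bounded. For each $h>0$ they converge to those of free motion. Gronwall's inequality and dominated convergence give $C^1$ convergence on the incoming and outgoing legs.

In the region $h\le k_0\kappa$, put $h=\kappa\hat h$ and $\tau=\kappa\hat\tau$. Then
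$$\frac{d^2\hat h}{d\hat\tau^2}=-\kappa^2\Phi_h(\kappa\hat h)+O(\kappa)\longrightarrow\frac{c_0}{\hat h^2}$$
in $C^1_{\rm loc}$. The rates of change of $\theta,j,E$ are $O(\kappa)$ in $C^1$. The limiting motion stays away from $\hat h=0$ and returns transversally to $\hat h=k_0$ in bounded time. This passage therefore converges in $C^1$ to the identity in $(\theta,j,E)$, with $h'$ reversed. That is specular reflection.

Finally, positions converge uniformly and velocities converge in $L^1$. Integrating (12) gives the formula for $E$. ∎

### F. Sensitivity to initial conditions in the chaotic regime

We now prove (a) and (b). Let $\Sigma$ be the section where $x$ lies on the perpendicular bisector of $AB$ and moves towards $B$. A point of $\Sigma$ is described by an oriented line and by $E$. Near the line $AB$, choose coordinates $(\xi,\eta)$ for lines in which the local unstable and stable curves of $T^2$ are the $\xi$ and $\eta$ axes. We use the maximum norm in $(\xi,\eta,E)$.

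**The horseshoe.** Apply the Smale–Birkhoff construction [24] to $\Gamma^+$ and $\Gamma^-$. Let $\rho\le1/10$ be small, let $m$ be large, and put $N=4m+1$. The construction gives four disjoint closed strips $Q_{i,\pm}$, $i=0,1$. They lie in $|\xi|\le\rho/2$ and run across $[-\rho,\rho]^2$ in the $\eta$ direction.

On $Q_{i,\pm}$, the map $T^{N+2i}$ follows $\Gamma^\pm$ from vertex $-2m-2i$ to vertex $2m+1$. This is a turn of length $N+2i$. Writing bars for images, the map has the following properties.

1. The two long sides are mapped into $\bar\xi=-2\rho$ and $\bar\xi=2\rho$, in some order. The strip is mapped into $|\bar\eta|\le\rho/2$.
2. If two points of the strip satisfy $|\Delta\eta|\le|\Delta\xi|$, then $|\Delta\bar\xi|\ge4|\Delta\xi|$ and $|\Delta\bar\eta|\le|\Delta\bar\xi|/2$.
3. After $k$ reflections, the distance from $\Gamma^\pm$ is at most $C\rho\,(\vartheta^k+\vartheta^{N+2i-k})$. The constants $C$ and $\vartheta<1$ do not depend on $\rho$ or $m$.

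By property 3 and (11), the integral of $g$ along a turn is
$$\mp\alpha J+O(\rho)+o(1)\qquad(m\to\infty).$$
Fix $\rho$ and $m$ so that it has the sign of $\mp J$ throughout each strip.

By Lemma 5, we can then fix $\kappa$ so that the return maps $F_{i,\pm}$ of (6), defined on $Q_{i,\pm}\times[1,2]$, satisfy:

**(F1)** The difference $F_{i,\pm}-(T^{N+2i},\mathrm{id})$ has supremum norm less than $\rho/10$ and Lipschitz constant less than $1/10$.

**(F2)** For one choice of sign, $E$ strictly increases. For the other, it strictly decreases.

**Passage to the Navier–Stokes system.** Choose $h_1>0$ so small that the trajectories just used lie in the interior of $\mathcal K\times\{|v|\le3\}$, where $\mathcal K=\{h\ge h_1\}$.

Conditions (F1) and (F2) survive any perturbation of (6) on this set that is small in the Lipschitz norm. Indeed, Gronwall's inequality makes the flows Lipschitz-close for bounded times, and the returns to $\Sigma$ are transverse. We make three such perturbations in order:

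- By Lemma 1(i), replace the admissible oval by any convex domain in a small Hausdorff neighbourhood of it.
- By Lemma 2, replace (6) by the exact Stokes dynamics for $\varepsilon<\varepsilon_0$.
- By Lemma 3, replace the Stokes dynamics by $Y_\delta$ for $\delta\le\delta_0(D,r,\varepsilon,\sigma)$.

Let $\mathcal O_r$ be the union of these open neighbourhoods over all admissible ovals. By Lemma 4 it has the stated density properties. From now on, $F_{i,\pm}$ denotes the return maps of $Y_\delta$.

**Controlling the energy.** Call a curve *good* if it is the graph of a $1$-Lipschitz map $\xi\mapsto(\eta,E)$ on $[-\rho,\rho]$, with $|\eta|\le\rho$ and $1.2\le E\le1.8$. We claim that, for every good curve and each $i\in\{0,1\}$, one of the images under $F_{i,\pm}$ contains a good curve.

Along the curve, $E$ differs from $E(0)$ by at most $0.1$. If $E(0)\ge1.5$, choose the sign that decreases $E$. Otherwise choose the sign that increases it. By (F1) the change in $E$ is at most $0.01$, so the image again has $1.2\le E\le1.8$.

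The curve contains an arc that crosses the chosen strip. By property 2 and (F1), any two points on this arc satisfy
$$|\Delta\bar\xi|\ge3.9\,|\Delta\xi|,\qquad |\Delta\bar\eta|\le|\Delta\bar\xi|,\qquad |\Delta\bar E|\le1.1\,|\Delta\xi|\le|\Delta\bar\xi| . \tag{13}$$
By property 1 and (F1), the image has $|\bar\eta|\le0.6\rho$ and covers $[-\rho,\rho]$ in $\bar\xi$. This proves the claim.

**Symbolic dynamics.** Start from a good curve and iterate the claim along a prescribed sequence $i_0,i_1,\dots$. The resulting nested compact arcs contain a point that performs turns of lengths $N+2i_k$, with $1.2\le E\le1.8$ at every return.

For a two-sided sequence, start at index $-k$ and let $k\to\infty$. A diagonal subsequence gives a two-sided orbit. Let $\Lambda$ be the union of all trajectories arising from two-sided orbits in the strips with $1.2\le E\le1.8$. It is compact and invariant, and by Lemma 3 it consists of falls. The return times in $\tau$ are bounded independently of $\varepsilon$ and $\delta$. By (5), each turn lasts at most $C_0\sqrt\varepsilon$. This proves (a).

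**Entropy and sensitivity.** The strips are disjoint and compact, and the returns are transverse. Thus two trajectories of $\Lambda$ that begin a turn together and remain sufficiently close visit the same strips. The $2^k$ words of length $k$ therefore give $2^k$ uniformly separated trajectories over a time $(k+1)C_0\sqrt\varepsilon$. This gives the entropy bound.

At the start of each turn, a point of $\Lambda$ has $|\eta|\le0.6\rho$ and $1.2\le E\le1.8$, and its image has $|\bar\xi|\le\rho/2$. It therefore lies at a distance at least some $d_0>0$ from the boundary of its set $Q_{i,\pm}\times[1,2]$.

Displace it by an arbitrarily small amount in $\xi$. While their distance is less than $d_0$, the two orbits use the same strips and (13) applies repeatedly. Their distance is multiplied by at least $3$ in each turn. This proves (b).

### G. Steady and periodic falls

By (7), we may choose $h_1$ so that $f$ points into the convex set $\mathcal K$ along its boundary. The field $(v,\kappa f)$ then has nonzero degree on $\mathcal K\times\{|v|\le3\}$. The degree survives our three perturbations, so $Y_\delta$ has a zero. At this zero, $x$, $n$ and the flow seen from the body's centre are constant. This is a steady fall.

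Now let $\delta=0$. Reflection in a horizontal plane and linearity of the Stokes equations show that the exact dynamics is reversed by $v\mapsto-v$.

From a point of $\Sigma$ near the line $AB$, follow the trajectory through its rebound at $B$, return to the bisector, and reverse $v$. This defines an involution $I_B$. Define $I_A$ by reversing $v$ first and then passing through the rebound at $A$.

Describe points by their point of impact near $B$, their angle of incidence $\psi$, and $E$. By Lemmas 1, 2 and 5, we can make the choices in Section III F so that $I_B$ is $C^1$-close to the map $\psi\mapsto-\psi$.

If $\psi(I_By)=\psi(y)$, then $DI_B$ nearly preserves the vector $I_By-y$. But $I_B$ exchanges the two endpoints of this vector, so the vector is zero. Hence the fixed set of $I_B$ is the surface $\psi\circ I_B=\psi$. It is $C^1$-close to the family of lines through the centre of curvature at $B$, with $E$ arbitrary. The same holds at $A$.

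The two centres are distinct by (A1), so the fixed surfaces meet transversally in a curve parametrized by $E$. From a point of this curve, the flow reaches the reversed point through $B$ and comes back through $A$. Its orbit is periodic. This proves (c) and completes the proof of the theorem. ∎

### H. Parameter phase diagram

The coordinates of the diagram in [4] are the Reynolds number based on the diameter and $I^\star=\frac54\sigma r$. For our falls, Lemmas 2 and 3 give
$$Re=2\varepsilon\,\langle U_3\rangle\,\delta=2m_\parallel\,\delta\,(1+o(1)).$$
Every $I^\star>0$ is obtained from some $0<r<1$ and $\sigma>1$.

Chaotic falls therefore reach the axis $Re=0$ at every value of $I^\star$. This includes the lower left corner of the diagram, where [3] and [4] show only steady fall. Steady and chaotic falls coexist for the same parameters. Thus no threshold in $Re$ and $I^\star$ alone excludes chaos for an oblate in a container.

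## IV. Conclusions and Outlook

We have proved that a homogeneous oblate can fall chaotically in a straight vertical container, for the full coupled Navier–Stokes equations. The result holds for every aspect ratio and density ratio, for all sufficiently small Reynolds numbers, and for an open dense set of convex cross-sections. These include smooth ovals and polygons arbitrarily close to a square. At $Re=0$, all three types of motion found in [4] occur for one body in one container.

The mechanism has three parts. The tilt acts as a momentum, and the walls reflect the oblate like a billiard ball. The shape of the cross-section supplies a horseshoe. The circulation of the wall force lets turns of opposite senses raise or lower the energy, which keeps the horseshoe alive when inertia is added.

The result has the following limits.

(a) The oblate is small and the container is infinitely tall. The thresholds $\varepsilon_0$ and $\delta_0$ are not explicit, and $\delta_0$ depends on the size and density of the body.

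(b) We do not claim that $\Lambda$ attracts other falls or has positive measure.

(c) We do not decide whether the exact square used in [4] belongs to $\mathcal O_r$, and we prove periodic oscillations only at $Re=0$.

(d) The theorem does not describe the chaos seen at moderate Reynolds numbers, where the wake is important.

Treating the corners of a rectangular container, and following $\Lambda$ as the Reynolds number grows, are natural next steps.
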